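# Sogge's critical eigenfunction estimate without bilinear restriction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sogge proved that on a closed manifold without conjugate points, eigenfunctions that do not concentrate on small balls or thin geodesic tubes satisfy an improved $L^p$ bound at the critical exponent. In dimensions $n\ge3$ the known proofs rest on Lee's bilinear oscillatory integral theorem. We give a short proof in all dimensions, in which bilinear theory is replaced by the Cauchy–Schwarz inequality and one scalar stationary phase estimate. The argument also reproves the Kakeya–Nikodym criterion of Sogge and Blair–Sogge.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, with distance $d$, and let $P=\sqrt{-\Delta}$. Put
$$p_c=\frac{2(n+1)}{n-1},\qquad \mu(p)=\max\Big\{\frac{n-1}2\Big(\frac12-\frac1p\Big),\ n\Big(\frac12-\frac1p\Big)-\frac12\Big\}.$$
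Throughout, $e=e_\lambda$ is an arbitrary sequence of eigenfunctions with $Pe=\lambda e$, $\|e\|_2=1$ and $\lambda\to\infty$. Limits are taken along this sequence. For a geodesic segment $\gamma$ of length one, $\mathcal N_\gamma$ denotes its $\lambda^{-1/2}$-neighbourhood. Consider the conditions
$$\sup_{x\in M}\|e\|_{L^2(B(x,1/\lambda))}=o(\lambda^{-1/2}),\tag{B}$$
$$\sup_\gamma\|e\|_{L^2(\mathcal N_\gamma)}=o(1).\tag{T}$$

**Theorem 1.** *If $M$ has no conjugate points and* (T) *holds, then $\|e\|_{p_c}=o(\lambda^{1/p_c})$.*

This contains the main theorem of Sogge's paper [17, Theorem 2.1], which assumes (B) as well. There the geometric hypothesis is stated in the equivalent form that $e^{-itP}$ has no caustics for $t\ne0$. Since our sequence is arbitrary, the version that is uniform over eigenspaces follows too.

We also prove the other two theorems of [17], which hold on every $M$.

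**Theorem 2.**

(a) *The following are equivalent: condition* (B); *$\|e\|_p=o(\lambda^{\mu(p)})$ for all $p>p_c$; and $\sup_x\|e\|_{L^p(B(x,1/\lambda))}=o(\lambda^{\mu(p)})$ for some $p>p_c$.*

(b) *The following are equivalent: condition* (T); *$\|e\|_p=o(\lambda^{\mu(p)})$ for all $2<p<p_c$; and $\sup_\gamma\|e\|_{L^p(\mathcal N_\gamma)}=o(\lambda^{\mu(p)})$ for some $2<p<p_c$.*

### Previous proofs

The proof in [17] treats separately the points where $|e|$ is much larger than
$$H=\lambda^{(n-1)/4}$$
and the remaining points.

For the large values, [17] uses a weak-type argument of Bourgain [7] and a Lorentz space estimate of Bak and Seeger [1]. Blair, Huang and Sogge [3] later replaced these by a short duality argument.

The remaining values are the hard part. For them, [17] quotes Theorem 2(b), due to Sogge [16] for $n=2$ and to Blair and Sogge [4] for $n\ge3$. The proof in [4] uses a Whitney decomposition, almost orthogonality, parabolic rescaling, an $\varepsilon$-removal lemma and Lee's bilinear theorem [12]. Lee's theorem rests in turn on the wave packet and induction-on-scales method of Wolff [20] and Tao [19]. The refinement in [5] also uses Lee's theorem, and that of Gao, Wu and Xi [8] uses refined decoupling. The simplest route to Theorem 1 that I know in the literature combines [3] with [4] or [5], and hence with [12].

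Stronger conclusions are known. Logarithmic gains at $p_c$ in nonpositive curvature were proved in [6, 3, 11]. Recently Zhang [21, Theorem 1.2] obtained $\|e\|_{p_c}\le C(\lambda/\log\lambda)^{1/p_c}$ assuming only that there are no conjugate points. For $n\ge3$ these proofs use Lee's theorem too (see [21, Lemma 3.6]), together with microlocal decompositions.

### What is new

The contribution is a simpler proof; it gives no rate of decay. Sections 3 and 4 prove the following statement directly.

**Proposition 3.** *On any $M$, condition* (T) *implies that $\int_{\{|e|>\varepsilon H\}}|e|^2\to0$ for every $\varepsilon>0$.*

This replaces all of the bilinear theory above. We use no wave packets, induction on scales, dyadic decompositions, microlocal cutoffs or Lorentz spaces. To my knowledge, this is the first proof of Theorem 1 or Theorem 2(b) for $n\ge3$ that uses neither bilinear restriction theory nor decoupling. For the large values we follow [3], and include the argument in full.

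The idea is as follows. The part of $e$ above height $\varepsilon H$ has $L^1$ norm $O(H^{-1})$. The wave $v$ that it emits is therefore a superposition of spherical waves of total weight $O(H)$. Expanding $\int v^2\bar v^2$ produces the phase
$$d(x_1,w)+d(x_2,w)-d(y_1,w)-d(y_2,w),$$
whose Hessian in $w$ has no sign. Two applications of Cauchy–Schwarz allow us to take $x_1,x_2$ much closer to $w$ than $y_1,y_2$ are. The phase is then convex at its critical points, and strictly so unless the four points lie on one geodesic. Condition (T) makes the nearly collinear configurations negligible.

## 2. Preliminaries

Besides stationary phase, the Morse lemma and interior elliptic estimates, we use three classical facts.

**The universal bound** [15]. For $2\le p\le\infty$ and $k\ge0$,
$$\|\mathbf 1_{[k,k+1)}(P)\|_{L^2\to L^p}\le C(1+k)^{\mu(p)}.\tag{1}$$
Note that $\mu(p_c)=1/p_c$ and $H^{p_c-2}=\lambda$.

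**Hessian comparison** [13, Chapter 6]. Write $d_x=d(x,\cdot)$ and $|\zeta\wedge\xi|^2=|\zeta|^2|\xi|^2-(\zeta\cdot\xi)^2$. There is $r_0>0$, with $3r_0<\min(1,\operatorname{inj}M)$, such that
$$\frac{|\zeta\wedge\nabla d_x|^2}{2d_x}\le \operatorname{Hess}d_x(\zeta,\zeta)\le\frac{2|\zeta\wedge\nabla d_x|^2}{d_x}\qquad\text{where }0<d_x\le r_0.\tag{2}$$

**The Hadamard parametrix** ([2], [10, §17.4], [18]). Let $\kappa_a(s)=s_+^a/\Gamma(a+1)$, continued analytically in $a$. Consider a complete $n$-manifold of injectivity radius at least $R\in(0,\infty]$. For $0<t<R$, the kernel of $\cos(t\sqrt{-\Delta})$ is supported in $\{d(x,y)\le t\}$. Modulo a $C^1$ function of $(t,x,y)$, it is a finite sum of terms
$$u_a(x,y)\,t\,\kappa_a\big(t^2-d(x,y)^2\big),\qquad a\ge-\tfrac{n+1}2,$$
with $u_a$ smooth on $\{d<R\}$.

For $\chi\in L^1(\mathbb R)$ define
$$T_\chi=\int\chi(t)\,e^{it(\lambda-P)}\,dt,\qquad\text{so that}\quad\|T_\chi\|_{L^2\to L^2}\le\|\chi\|_1 .$$
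A family of functions is *bounded in $C_c^\infty(U)$* if its supports lie in a fixed compact subset of $U$ and each derivative is uniformly bounded. The next lemma is standard; compare [14, Lemma 5.1.3] and [2].

**Lemma 4.** (a) *Let $\chi\in C_c^\infty(J)$, where $J\subset(0,r_0)$ is an open interval. Then*
$$T_\chi(x,y)=H^2e^{i\lambda d(x,y)}A_\lambda(x,y)+O(\lambda^{-1}),$$
*with $A_\lambda$ bounded in $C_c^\infty(\{d(x,y)\in J\})$.*

(b) *If $M$ has no conjugate points and $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$, then $|T_\chi(x,y)|\le C_\chi H^2$.*

*Proof.* Taking adjoints reverses time, so in (b) we may also assume $\operatorname{supp}\chi\subset(0,\infty)$. The operator $\int\chi(t)e^{it(\lambda+P)}dt$ has multiplier $O((\lambda+P)^{-N})$ for every $N$, so its kernel is $O(\lambda^{-1})$. Hence we may replace $e^{-itP}$ by $2\cos(tP)$.

The $C^1$ remainder in the parametrix contributes $O(\lambda^{-1})$, by integration by parts. With $r=d(x,y)$, each other term contributes $2u_a(x,y)e^{i\lambda r}$ times
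$$\int\kappa_a(s)\,e^{i\lambda s}\,\chi(r+s)(r+s)(2r+s)^a\,ds .$$
The distribution $\kappa_a$ is homogeneous of degree $a$ and smooth away from $0$. So this integral and its $r$-derivatives are $O(\lambda^{-a-1})=O(H^2)$, and they decrease rapidly for $r$ outside any neighbourhood of $\operatorname{supp}\chi$. This proves (a).

In case (b), the universal cover has infinite injectivity radius, so the same computation applies there. The kernel of $\cos(tP)$ is the sum of the lifted kernel over deck transformations. For $x,y$ in a compact fundamental domain and $t\in\operatorname{supp}\chi$, only finitely many of these contribute. ∎

Fix $0\le\varphi\in C_c^\infty((0,1))$ with $\int\varphi=1$. Let $\rho=\varphi*\varphi(-\,\cdot)$, a real even function supported in $(-1,1)$. For $L>0$ put $\varphi_L=L^{-1}\varphi(\cdot/L)$ and $\rho_L=L^{-1}\rho(\cdot/L)$. Then $T_{\varphi_L}^*T_{\varphi_L}=T_{\rho_L}$. Since $|e^{its}-1|\le|ts|$, we also have $\|u-T_{\varphi_L}^*u\|_2\le L\|(P-\lambda)u\|_2$. Writing $\langle u,h\rangle=\int u\bar h$, Cauchy–Schwarz gives
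$$|\langle u,h\rangle|\le\|u\|_2\,\langle T_{\rho_L}h,h\rangle^{1/2}+L\,\|(P-\lambda)u\|_2\,\|h\|_2 .\tag{3}$$
In Section 5 we take $L$ large. Taking $L$ small gives the following.

**Lemma 5.** *Let $\tau>0$, and let $u,h$ be sequences for which $\|u\|_2$, $\|(P-\lambda)u\|_2$ and $\|h\|_2$ are bounded. If $\langle T_\chi h,h\rangle\to0$ for each fixed $\chi\in C_c^\infty((0,\tau))$, then $\langle u,h\rangle\to0$.*

*Proof.* By density, the hypothesis holds for every $\chi\in L^1(0,\tau)$. For fixed $L<\tau$ take $\chi=\mathbf 1_{(0,\infty)}\rho_L$. Then $\langle T_{\rho_L}h,h\rangle=2\operatorname{Re}\langle T_\chi h,h\rangle\to0$. By (3), $\limsup|\langle u,h\rangle|\le CL$. Now let $L\to0$. ∎

## 3. A four-point oscillatory integral

Fix $0<\delta<r_0$ and put $\tau=\delta/64$. Constants in this section may depend on $\delta$. For $z=(x_1,x_2,y_1,y_2)\in M^4$ and $w\in M$, let
$$\Phi=d_{x_1}(w)+d_{x_2}(w)-d_{y_1}(w)-d_{y_2}(w),\qquad \xi_j=\nabla d_{x_j}(w),\quad\eta_j=\nabla d_{y_j}(w).$$
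Gradients and Hessians are taken in $w$. Thus $\xi_j,\eta_j$ are unit vectors and $\nabla\Phi=\xi_1+\xi_2-\eta_1-\eta_2$. Let $\Omega\subset M^5$ be the open set where
$$0<d(x_j,w)<\tau,\qquad\delta<d(y_j,w)<r_0\quad(j=1,2),\qquad\eta_1\cdot\eta_2>0 .$$
On $\Omega$ we have $\delta/2<d(x_1,y_j)<2r_0$. Let $\theta\in[0,\pi]$ be the angle at $x_1$ between the minimizing geodesics to $y_1$ and $y_2$. It does not depend on $w$.

**Lemma 6.** *If $a_\lambda$ is bounded in $C_c^\infty(\Omega)$, then, uniformly for $z$ in the projection of $\Omega$,*
$$\Big|\int_Me^{i\lambda\Phi(z,w)}a_\lambda(z,w)\,dw\Big|\le\frac{CH^{-2}}{1+\lambda^{1/2}\theta}.$$

*Proof.* **Step 1: convexity.** Consider a point of $\Omega$ where $\xi_1\cdot\xi_2\ge0$, and a unit vector $\zeta\in T_wM$. Put
$$q=|\zeta\wedge\xi_1|^2+|\zeta\wedge\xi_2|^2,\qquad E=|\eta_1-\xi_1|^2+|\eta_2-\xi_1|^2 .$$
The largest eigenvalue of $\xi_1\otimes\xi_1+\xi_2\otimes\xi_2$ is $1+\xi_1\cdot\xi_2$, so $q\ge1-\xi_1\cdot\xi_2$. Therefore
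$$E=4-2\xi_1\cdot(\xi_1+\xi_2-\nabla\Phi)=2(1-\xi_1\cdot\xi_2)+2\xi_1\cdot\nabla\Phi\le2q+2|\nabla\Phi| .\tag{4}$$
(When $\nabla\Phi=0$, this identity is Pythagoras' theorem in the rectangle $\xi_1,\eta_1,\xi_2,\eta_2$, familiar from $L^4$ restriction arguments.)

Since $|\zeta\wedge\eta_j|\le|\zeta\wedge\xi_1|+|\eta_j-\xi_1|$, it follows that
$$|\zeta\wedge\eta_1|^2+|\zeta\wedge\eta_2|^2\le4q+2E\le8q+4|\nabla\Phi| .$$
By (2) and the choice of $\tau$,
$$\operatorname{Hess}\Phi(\zeta,\zeta)\ge\frac q{2\tau}-\frac2\delta\big(8q+4|\nabla\Phi|\big)=\frac8\delta\big(2q-|\nabla\Phi|\big).\tag{5}$$

Next we check that $\theta^2\le CE$. With $s_j=d(y_j,w)$, the point $y_j=\exp_w(-s_j\eta_j)$ is within $C|\eta_j-\xi_1|$ of $y_j'=\exp_w(-s_j\xi_1)$. The points $y_1',y_2'$ lie on the geodesic from $w$ through $x_1$, beyond $x_1$, so they have the same direction as seen from $x_1$. All four points $y_j,y_j'$ lie in the annulus $\delta/2\le d(x_1,\cdot)\le2r_0$, where the direction from $x_1$ is a uniformly Lipschitz function. Hence $\theta^2\le CE$.

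Combining this with (4) and (5), we get
$$\operatorname{Hess}\Phi(\zeta,\zeta)\ge c\,\theta^2-C|\nabla\Phi| .\tag{6}$$

**Step 2: reduction to one variable.** By a finite partition of unity, independent of $\lambda$, we may assume that $a_\lambda$ is supported in a small neighbourhood of one point of $\Omega$. If $\nabla\Phi\ne0$ at that point, integration by parts gives $O(\lambda^{-N})$ for every $N$, which suffices.

Suppose instead that $\xi_1+\xi_2=\eta_1+\eta_2$ at that point. Taking norms gives $\xi_1\cdot\xi_2=\eta_1\cdot\eta_2>0$, so Step 1 applies in a neighbourhood. At the point itself, (5) shows that $\operatorname{Hess}\Phi$ is positive definite on $\xi_1^\perp$, since $q\ge1$ for unit $\zeta\perp\xi_1$.

Choose coordinates $w=(t,s)\in\mathbb R\times\mathbb R^{n-1}$ whose $s$-directions span $\xi_1^\perp$ at that point. Apply the Morse lemma in $s$, with parameters $(t,z)$ [10, Appendix C.6]. After a change of the variable $s$, depending smoothly on $(t,z)$, we have
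$$\Phi=F(t)+|s|^2$$
for $t$ in a bounded interval $J$ and $s$ near $0$. We suppress the dependence on $z$; all bounds are uniform in it.

Integrating in $s$ and using stationary phase for $|s|^2$ [9, §7.7], our integral becomes
$$I=\int_Je^{i\lambda F(t)}b(t)\,dt,\qquad b\in C_c^\infty(J),\quad|b|+|b'|\le C\lambda^{-(n-1)/2}=CH^{-2}.$$
Let $G=F'$. Along $s=0$ we have $d\Phi=G\,dt$. Hence $|\nabla\Phi|\le C|G|$ and $\operatorname{Hess}\Phi(\partial_t,\partial_t)=G'+O(|G|)$ there. So (6) gives a constant $C_0$ with
$$G'+C_0|G|\ge c\,\theta^2+|G|\qquad\text{on }J .$$
In particular, each of $\theta^2$, $|G|$ and $|G'|$ is at most a constant times $G'+C_0|G|$.

**Step 3: a van der Corput argument.** The trivial bound $|I|\le CH^{-2}$ suffices if $\lambda^{1/2}\theta\le1$. Otherwise put $\sigma=\lambda^{-1/2}\theta$ and write
$$e^{i\lambda F}=\frac{\theta^2e^{i\lambda F}-iG\,\partial_te^{i\lambda F}}{\lambda(\sigma^2+G^2)} .$$
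Integrate the second term by parts. The derivative of $G/(\sigma^2+G^2)$ has modulus at most $|G'|/(\sigma^2+G^2)$, so
$$|I|\le\frac C{H^2\lambda}\int_J\frac{\theta^2+|G|+|G'|}{\sigma^2+G^2}\,dt\le\frac{C}{H^2\lambda}\int_J\frac{G'+C_0|G|}{\sigma^2+G^2}\,dt\le\frac C{H^2\lambda\sigma}.$$
In the last step, $G'/(\sigma^2+G^2)$ has primitive $\sigma^{-1}\arctan(G/\sigma)$, and $|G|/(\sigma^2+G^2)\le1/(2\sigma)$. Since $\lambda\sigma=\lambda^{1/2}\theta$, the lemma follows. ∎

## 4. Proof of Proposition 3

Call a sequence of functions $h$ *admissible* if $\|h\|_2=O(1)$ and $\|h\|_1=O(H^{-1})$. If $h$ is admissible and $\chi\in C_c^\infty((0,r_0))$, then Lemma 4(a) and the identity $(\lambda-P)T_\chi=iT_{\chi'}$ give
$$\|T_\chi h\|_\infty=O(H),\qquad\|T_\chi h\|_2+\|(P-\lambda)T_\chi h\|_2=O(1).\tag{7}$$

Fix $\varepsilon>0$ and let $f=e\,\mathbf 1_{\{|e|>\varepsilon H\}}$. For $1\le r\le2$ we have $\int|f|^r\le(\varepsilon H)^{r-2}$. Thus $f$ is admissible and $\|f\|_{4/3}=O(H^{-1/2})$. Each tube has volume $O(H^{-2})$, so (T) and Cauchy–Schwarz give
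$$\sup_\gamma\|f\|_{L^1(\mathcal N_\gamma)}=o(H^{-1}).\tag{8}$$

It suffices to prove that, for each fixed $\chi\in C_c^\infty((0,r_0))$,
$$\|T_\chi f\|_4=o(H^{1/2}).\tag{9}$$
Indeed, Hölder's inequality then gives $\langle T_\chi f,f\rangle\to0$. Lemma 5 gives $\langle e,f\rangle\to0$, which is the proposition.

Fix $\chi$, choose $\delta>0$ with $\operatorname{supp}\chi\subset(\delta,r_0)$, and use the notation of Section 3. Take a finite smooth partition of unity on $M$, independent of $\lambda$, so fine that each member $\psi$ has the following property: $\eta_1\cdot\eta_2>0$ whenever $y_1,y_2\in\operatorname{supp}\psi$ and $\delta\le d(y_j,w)\le r_0$. By the triangle inequality, (9) follows once we show, for each $\psi$, that
$$v=T_\chi(\psi f)\qquad\text{satisfies}\qquad H^{-2}\|v\|_4^4\to0 .$$

**Step 1.** *For all admissible $h_1,h_2$ and all fixed $\chi_1,\chi_2\in C_c^\infty((0,\tau))$,*
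$$Q:=H^{-2}\int_M(T_{\chi_1}h_1)(T_{\chi_2}h_2)\,\bar v^{\,2}\longrightarrow0 .\tag{10}$$

Insert the four kernels from Lemma 4(a). Their remainders contribute $O(H^{-2}\cdot\lambda^{-1}H^6\cdot H^{-4})=O(\lambda^{-1})$. Thus
$$Q=H^6\int_{M^4}\Big(\int_Me^{i\lambda\Phi}a_\lambda\,dw\Big)h_1(x_1)h_2(x_2)\overline{f(y_1)f(y_2)}\,dz+O(\lambda^{-1}).$$
Here $a_\lambda$ includes the factor $\psi(y_1)\psi(y_2)$, so it is bounded in $C_c^\infty(\Omega)$. Apply Lemma 6 and the $L^1$ bounds in $x_1,x_2,y_2$. This gives
$$|Q|\le CH\sup_{x_1,y_2}\int\frac{|f(y_1)|}{1+\lambda^{1/2}\theta}\,dy_1+O(\lambda^{-1}),$$
where $y_1,y_2$ range over $0<d(x_1,y_j)<2r_0$.

Let $R\ge1$. The region $\theta>R\lambda^{-1/2}$ contributes at most $CH\|f\|_1/R\le C/R$. The region $\theta\le R\lambda^{-1/2}$ is a geodesic cone with vertex $x_1$. Taking a $c\lambda^{-1/2}$-net of its directions, we cover it by $O(R^{n-1})$ tubes $\mathcal N_\gamma$. By (8), it contributes $o(1)$ for fixed $R$. Hence $\limsup|Q|\le C/R$ for every $R$, which proves (10).

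**Step 2.** Fix $\chi_1\in C_c^\infty((0,\tau))$ and put
$$h_1=H^{-2}v^2\,\bar v,\qquad h_2=H^{-2}v^2\,\overline{T_{\chi_1}h_1}.$$
If three functions are each $O(1)$ in $L^2$ and $O(H)$ in $L^\infty$, then $H^{-2}$ times their product is admissible. So (7) shows first that $h_1$ is admissible, and then that $h_2$ is. It also shows that Lemma 5 applies with $u=v$.

By (10), $\langle T_{\chi_2}h_2,h_2\rangle=Q\to0$ for every $\chi_2\in C_c^\infty((0,\tau))$. Since $h_2$ does not depend on $\chi_2$, Lemma 5 gives $\langle v,h_2\rangle\to0$. But
$$\langle v,h_2\rangle=H^{-2}\int_M(T_{\chi_1}h_1)\,v\,\bar v^{\,2}=\langle T_{\chi_1}h_1,h_1\rangle .$$
Here $\chi_1$ was arbitrary, and $h_1$ does not depend on it. A second application of Lemma 5 gives
$$H^{-2}\|v\|_4^4=\langle v,h_1\rangle\to0 .$$
This proves (9), and with it Proposition 3. ∎

## 5. Proofs of the theorems

**Proof of Theorem 1.** Write $p=p_c$. We must show that $\int|e|^p=o(\lambda)$.

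*Values up to $KH$.* Since $H^{p-2}=\lambda$, for any fixed $K,\varepsilon>0$ we have
$$\frac1\lambda\int_{\{|e|\le KH\}}|e|^p\le\varepsilon^{p-2}+K^{p-2}\int_{\{|e|>\varepsilon H\}}|e|^2 .$$
Apply Proposition 3 and then let $\varepsilon\to0$. This gives
$$\int_{\{|e|\le KH\}}|e|^p=o(\lambda)\qquad\text{for every fixed }K.\tag{11}$$

*Values above $KH$* (following [7, 3]). Fix $\beta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and let $L\ge1$. Split $\rho_L=\beta\rho_L+(1-\beta)\rho_L$.

The functions $L\beta\rho_L$ are bounded in $C_c^\infty(\mathbb R)$, so $T_{\beta\rho_L}=m(\lambda-P)$ with $|m(s)|\le CL^{-1}(1+|s|)^{-3}$. By the dual of (1), and since $2/p<1$,
$$|\langle T_{\beta\rho_L}h,h\rangle|\le\frac CL\sum_{k\ge0}\frac{(1+k)^{2/p}}{(1+|\lambda-k|)^3}\,\|h\|_{p'}^2\le\frac CL\lambda^{2/p}\|h\|_{p'}^2 .$$
By Lemma 4(b), the kernel of $T_{(1-\beta)\rho_L}$ is bounded by $C_LH^2$. This is the only use of the absence of conjugate points. So (3), with $u=e$, gives
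$$|\langle e,h\rangle|^2\le CL^{-1}\lambda^{2/p}\|h\|_{p'}^2+C_LH^2\|h\|_1^2,$$
where $C$ does not depend on $L$.

Take $h=|e|^{p-2}e\,\mathbf 1_{\{|e|>KH\}}$ and put $X=\int_{\{|e|>KH\}}|e|^p$. Then $\langle e,h\rangle=X$, $\|h\|_{p'}=X^{1-1/p}$ and $\|h\|_1\le X/(KH)$. Hence
$$X^2\le CL^{-1}\lambda^{2/p}X^{2-2/p}+C_LK^{-2}X^2 .$$
Choose $K$ with $K^2\ge2C_L$ and absorb the last term. We obtain $X\le(2C/L)^{p/2}\lambda$.

Together with (11), this gives $\limsup\lambda^{-1}\int|e|^p\le(2C/L)^{p/2}$. Let $L\to\infty$. ∎

**Proof of Theorem 2.** In both parts, the global $L^p$ bound trivially implies the local one. The local one implies (B) or (T) by Hölder's inequality, because the balls have volume $O(\lambda^{-n})$ and the tubes have volume $O(\lambda^{-(n-1)/2})$. It remains to derive the global bounds.

(a) Rescale $B(x,1/\lambda)$ to unit size. The interior elliptic estimate for $(\Delta+\lambda^2)e=0$ gives $|e(x)|\le C\lambda^{n/2}\|e\|_{L^2(B(x,1/\lambda))}$. So (B) implies $\|e\|_\infty=o(\lambda^{\mu(\infty)})$. For $p>p_c$, (1) then gives
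$$\|e\|_p\le\|e\|_\infty^{1-p_c/p}\|e\|_{p_c}^{p_c/p}=o(\lambda^{\mu(p)}).$$

(b) Let $2<p<p_c$ and $s=(p-2)/(p_c-2)\in(0,1)$, so that $H^{p-2}=\lambda^s=\lambda^{p\mu(p)}$. Assume (T). By Hölder's inequality, (1) and Proposition 3,
$$\int|e|^p\le(\varepsilon H)^{p-2}+\Big(\int_{\{|e|>\varepsilon H\}}|e|^2\Big)^{1-s}\Big(\int|e|^{p_c}\Big)^{s}\le\big(\varepsilon^{p-2}+o(1)\big)\lambda^{p\mu(p)} .$$
Since $\varepsilon>0$ is arbitrary, $\|e\|_p=o(\lambda^{\mu(p)})$. ∎
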